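\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[An obstacle problem in higher dimensions]{The obstacle problem for Monge-Amp\`ere type functionals in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an obstacle problem for the functionals $\int(\det D^2u)^\alpha$, $0<\alpha\le\frac1{n+2}$, which include the affine area. For uniformly convex obstacles we prove that the maximizer is $C^{1,1}$ in every dimension. For convex obstacles we prove that it is strictly convex and $C^{1,\gamma}$ if $n\le9$ or $\alpha<\frac12-\frac n{8\sqrt{n-1}}$, and that strict convexity can fail in all other cases.
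\end{abstract}

\maketitle

\section{Introduction}

Obstacle problems for the Monge-Amp\`ere equation have a well developed regularity theory, see for instance \cite{Sa,HTW}. Much less is known for the related fourth order equations. This paper is concerned with the functional
\begin{equation}\label{J}
J_\alpha(u)=\begin{cases}\int_\Omega[\det D^2u]^\alpha-\alpha\int_\Omega fu,&0<\alpha\le\frac1{n+2},\\[3pt]
\int_\Omega\log\det D^2u-\int_\Omega fu,&\alpha=0,\end{cases}
\end{equation}
and with its maximizer in the class
\[
\mathcal S[\varphi,\psi]=\{u\in C(\overline\Omega):u\text{ convex},\ u|_{\partial\Omega}=\varphi,\ Du(\Omega)\subset D\varphi(\overline\Omega),\ u\ge\psi\}.
\]
Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded convex domain with $C^{1,1}$ boundary and $f\in L^\infty(\Omega)$. The function $\varphi$ is smooth and uniformly convex near $\overline\Omega$. The obstacle $\psi\in C(\overline\Omega)$ is convex, and $\psi<\varphi$ on $\partial\Omega$. The Euler-Lagrange equation of \eqref{J} is
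\begin{equation}\label{EL}
U^{ij}w_{ij}=f,\qquad w=[\det D^2u]^{\alpha-1},
\end{equation}
with $(U^{ij})$ the cofactor matrix of $D^2u$. It is the affine mean curvature equation for $\alpha=\frac1{n+2}$ and Abreu's equation for $\alpha=0$.

Without an obstacle, the two-dimensional problem was solved by Trudinger and Wang \cite{TW05} for $\alpha=\frac14$ and by Zhou \cite{Z} for $\alpha=0$. Sheng, Trudinger and Wang \cite{STW} introduced an obstacle problem for the affine area of surfaces. Liu and Zhou \cite{LZ} proved, for $n=2$ and $0\le\alpha\le\frac14$, that the maximizer of \eqref{J} is strictly convex and $C^{1,\gamma}$, and that it is $C^{1,1}$ if $\psi$ is uniformly convex. They left the higher dimensions open. There \eqref{EL} has singular solutions, the first of which was found in dimension ten \cite{TW00}. Recently OpenAI proved the affine Bernstein theorem for $n\le9$ \cite{O1} and disproved it for $n=10$ \cite{O2}.

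We settle the obstacle problem for all $n$ and all $0<\alpha\le\frac1{n+2}$. Let $u$ denote the maximizer, let $T=\{u=\psi\}$, and put
\[
\alpha_n=\frac12-\frac n{8\sqrt{n-1}}.
\]

\begin{theorem}\label{t1}
Let $n\ge2$ and $0<\alpha\le\frac1{n+2}$. If $\psi-c_0|x|^2$ is convex for some $c_0>0$, then $u$ is locally uniformly convex and $C^{1,1}$ in $\Omega$. Moreover $u\in W^{4,p}_{loc}(\Omega\setminus T)$ for all $p<\infty$, and \eqref{EL} holds in $\Omega\setminus T$.
\end{theorem}

\begin{theorem}\label{t2}
Let $0<\alpha\le\frac1{n+2}$, and suppose that
\begin{equation}\label{H}
n\le9\qquad\text{or}\qquad\alpha<\alpha_n.
\end{equation}
Then, for every convex obstacle, $u$ is strictly convex and $C^{1,\gamma}$ in $\Omega$, with $\gamma=\gamma(n,\alpha)>0$. The last assertion of Theorem \ref{t1} also holds.
\end{theorem}

\begin{theorem}\label{t3}
Let $0\le\alpha\le\frac1{n+2}$, and suppose that \eqref{H} fails. Then there are a smooth uniformly convex domain $\Omega$ and data $\varphi,\psi$ as above such that, with $f\equiv0$, the graph of $u$ over $\Omega$ contains a line segment.
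\end{theorem}

We have $\alpha_{10}=\frac1{12}$ and $\alpha_{14}>0>\alpha_{15}$. Thus the first assertion of the theorem of Liu and Zhou extends, for the affine area, exactly to $n\le9$. For $n\ge15$ it fails for every exponent.

For $\alpha=0$ our positive result is only partial. If $n\le14$, we obtain strict convexity and $C^{1,\gamma}$ regularity away from flat pieces spanned by boundary points (Remark \ref{r0}). The missing ingredient is the lower determinant bound of Lemma \ref{lower}, which for $\alpha=0$ is available only when $n=2$ \cite{Z}. The smoothness of $\partial\Omega$ is used only in Lemma \ref{cross}, for the quadratic bound that appears as (4.19) in \cite{LZ}.

Theorem \ref{t1} includes the problem without obstacle. For that case and $\alpha=\frac1{n+2}$, the introduction of \cite{Z} reports a higher-dimensional result of Trudinger and Wang. We have not seen its statement, and claim no priority for this special case.

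The proof of Theorem \ref{t2} follows the scheme of \cite{O1}, which treats complete smooth solutions with $\alpha=\frac1{n+2}$ and $f=0$. The reduction to models with a maximal number of directions, the use of an integral estimate on caps, and the comparison of growth rates in logarithmic coordinates all come from that paper. The new ingredient is inequality \eqref{key}. It needs only the one-sided equation available in an obstacle problem, and it is sharp for every $\alpha$. The new step for Theorem \ref{t1} is Lemma \ref{natural}, which shows in every dimension that the gradient constraint is inactive inside $\Omega$.

Section 2 contains preliminaries and determinant estimates. In Section 3 we approximate $u$ by classical solutions. Strict convexity is proved in Section 4, and the proofs of Theorems \ref{t1} and \ref{t2} are completed in Section 5. Section 6 gives the example of Theorem \ref{t3}.

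\section{Preliminaries}

Unless stated otherwise, $0\le\alpha\le\frac1{n+2}$. We write $\theta=1-\alpha$ and $\beta=\frac12-\alpha$.

\subsection{Monge-Amp\`ere measure}
For a convex function $v$, let $N_v$ be its normal mapping, $\mu[v]$ its Monge-Amp\`ere measure, and $\partial^2v$ its Hessian, defined almost everywhere. A \emph{contact set} is a set $\{v=\ell\}$, where $\ell$ is a supporting affine function. We use the weak continuity of $\mu[v]$ and the following facts \cite{F}, in which $S$ is a bounded convex domain.
\begin{itemize}
\item[(M1)] If $v=0$ on $\partial S$, then $|v(x)|^n\le C_n(\diam S)^{n-1}\dist(x,\partial S)\,\mu[v](S)$.
\item[(M2)] If $\mu[v]\ge\lambda\,dx$ in $S$, then $|S|\le C(n,\lambda)(\operatorname{osc}_Sv)^{n/2}$.
\item[(M3)] (Caffarelli \cite{C1}.) If $\lambda\,dx\le\mu[v]\le\Lambda\,dx$ in $S$, then a contact set with more than one point has no extreme point in $S$. If also $v$ is affine on $\partial S$, then $v$ has an interior modulus of convexity depending only on $\lambda,\Lambda,S$.
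\end{itemize}

\subsection{Existence and uniqueness of the maximizer}
Extend $\varphi$ to a smooth function on $\R^n$ with $cI\le D^2\varphi\le CI$, and let $\ell_z$ be its tangent function at $z$. Extend every $v\in\mathcal S[\varphi,\psi]$ by $\varphi$ outside $\Omega$. The gradient constraint says exactly that this extension is convex. Indeed, if $z\in\partial\Omega$ and $v<\ell_z$ somewhere in $\Omega$, then $N_v(\Omega)$ contains a neighborhood of the boundary point $D\varphi(z)$ of $D\varphi(\overline\Omega)$. The converse follows from the strict convexity of $\varphi$.

Let $G(d)=d^\alpha/\alpha$ if $\alpha>0$, and $G(d)=\log d$ if $\alpha=0$. For nonsmooth $v$, the functional \eqref{J} is defined with $\partial^2v$ in place of $D^2v$. It is finite at the admissible function $\max\{\varphi,\psi+\eps(1+|x|^2)\}$. The integral of $G(\det\partial^2v)$ is concave, and is upper semicontinuous under locally uniform convergence with bounded total Monge-Amp\`ere mass. The maximizer $u$ exists and is unique. See \cite{TW05,Z} and \cite[Lemma 2.1]{LZ}.

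\subsection{Classical solutions}
We call $v$ \emph{classical} if $v\in W^{4,p}_{loc}$ for all $p<\infty$ and $D^2v>0$. The maximum principle is applied to such functions in Bony's form \cite{B}. We write
\[
d=\det D^2v,\quad\rho=\log d,\quad w=d^{-\theta},\quad L=v^{ij}\partial_{ij},\quad W=\sqrt{1+|Dv|^2},
\]
where $(v^{ij})=(D^2v)^{-1}$. The cofactor matrix $V^{ij}=d\,v^{ij}$ is divergence free. The equation $V^{ij}w_{ij}=g$ is equivalent to
\begin{equation}\label{rho}
L\rho=\theta v^{ij}\rho_i\rho_j-\theta^{-1}g\,d^{-\alpha}.
\end{equation}
We quote two results. The first is \cite[Theorems 1.1 and 2.1]{CW}. The second follows from \cite{C2,CG}; see \cite{TW05} and \cite[Theorem 2.1]{LZ}.

\begin{theorem}\label{bvp}
Let $\mathcal O$ be a smooth, bounded, uniformly convex domain and $g\in L^\infty(\mathcal O)$. The problem $V^{ij}w_{ij}=g$ in $\mathcal O$, $v=\varphi$ and $w=1$ on $\partial\mathcal O$, has a unique uniformly convex solution $v\in W^{4,p}(\mathcal O)$, $n<p<\infty$. Its norm and $\sup d^{-1}$ are bounded in terms of $\|g\|_\infty$ and the fixed data.
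\end{theorem}

\begin{theorem}\label{int}
Let $v$ be a classical solution of $V^{ij}w_{ij}=g$ in $B_r$, with $|g|,|v|,|Dv|,|\rho|\le\Lambda$. Then $\|v\|_{W^{4,p}(B_{r/2})}\le C$, where $C$ depends only on $n,\alpha,p,r,\Lambda$ and the modulus of convexity of $v$.
\end{theorem}

\subsection{Affine transformations in $\R^{n+1}$}
To allow for steep graphs, we work with the inequality
\begin{equation}\label{S}
L\rho\ge\theta v^{ij}\rho_i\rho_j-\Lambda W^{(n+2)\alpha-1}d^{-\alpha}.
\end{equation}
Suppose that $V^{ij}w_{ij}\le\Lambda_0$ and $|Dv|,|D\ell|\le\Lambda_0$, with $\ell$ affine. Let $\tilde v(x)=h^{-1}(v-\ell)(x_0+Mx)$. The last term in \eqref{rho} becomes $\theta^{-1}g\,h^{1-n\alpha}|\det M|^{2\alpha}\tilde d^{-\alpha}$, and $\tilde W\le1+C\|M\|/h$. Hence $\tilde v$ satisfies \eqref{S} with
\begin{equation}\label{scale}
\Lambda=C(h+\|M\|)^{1-(n+2)\alpha}(h|\det M|)^{2\alpha}.
\end{equation}

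For a positive function $Z$, consider the Riemannian metric $D^2v/Z$. Its volume element and Laplacian are
\begin{equation}\label{lap}
d\sigma=\sqrt d\,Z^{-n/2}dx,\qquad\Delta F=ZLF-\Big\la\tfrac12\nabla\rho+\tfrac{n-2}2\nabla\log Z,\nabla F\Big\ra.
\end{equation}
So \eqref{S} reads
\begin{equation}\label{S2}
\Delta\rho\ge\beta|\nabla\rho|^2-\tfrac{n-2}2\la\nabla\rho,\nabla\log Z\ra-\mathcal R,\qquad\mathcal R=\Lambda ZW^{(n+2)\alpha-1}d^{-\alpha}.
\end{equation}
Let $K=dW^{-n-2}$ be the Gauss curvature and $dS$ the area element of the graph. On a bounded part of the graph where $Z$ is comparable to $W$, the measure $d\sigma$ is comparable to $\sqrt K\,dS$, and $\mathcal R\le C\Lambda K^{-\alpha}$. Convexity gives $\int(1+K)\,dS\le C$. Therefore, on such a part,
\begin{equation}\label{mass}
\int d\sigma\le C,\qquad\int\mathcal R\,d\sigma\le C\Lambda.
\end{equation}

\subsection{A priori estimates}
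Part (i) of the next lemma is a centroaffine form of the determinant estimates in \cite{TW00,LZ}; a related test function is used in \cite{CHLS}. Part (ii) plays the role of the cap identity in \cite{O1}.

\begin{lemma}\label{upper}
Let $\ell$ be affine, and let $v$ be classical and satisfy \eqref{S} near the closure of $S=\{v<\ell\}$. Suppose that the cap $\{v<x_{n+1}<\ell\}$ lies in a ball of radius $M$ and contains a ball of radius $1/M$, and that $|D\ell|,\Lambda\le M$. Put $\eta=\ell-v$ and $x_{n+1}=v$. Then, with $C=C(n,M)$:
\begin{itemize}
\item[(i)] $\eta^8d\le CW^{n+2}$ in $S$;
\item[(ii)] in the metric $D^2v/W$, we have $\int_S\eta^4\big(1+\sum_{k=1}^{n+1}|\nabla x_k|^2\big)d\sigma\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
Put the origin of $\R^{n+1}$ at the center of the small ball, and let $Z=x\cdot Dv-v$. Then $W/M\le Z\le2MW$, so we may use the metric $D^2v/Z$. Let
\[
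\Psi=\rho-(n+2)\log Z,\qquad\nu=(-Dv,1)/Z.
\]
We have $Lv=n$, $Lv_k=\rho_k$, $LZ=n+x\cdot D\rho$ and $\la\nabla\log Z,\nabla F\ra=x\cdot DF$. By \eqref{lap}, for each linear function $s$ on $\R^{n+1}$, restricted to the graph,
\begin{equation}\label{ca}
\Delta s=-ns-\tfrac12\la\nabla\Psi,\nabla s\ra,\qquad\Delta\nu=-n\nu+\tfrac12\la\nabla\Psi,\nabla\nu\ra.
\end{equation}
Also $\Delta\log Z=n+\frac12\la\nabla\rho,\nabla\log Z\ra-\frac n2|\nabla\log Z|^2$. Since $\beta\ge\frac n{2(n+2)}\ge\frac14$, \eqref{S2} gives
\begin{equation}\label{psi}
\Delta\Psi\ge\tfrac14|\nabla\Psi|^2-n(n+2)-\mathcal R,\qquad\mathcal R\le Ce^{-\alpha\Psi}.
\end{equation}
Note that $\eta$ is the sum of a linear function and a constant $\eta_0>0$.

(i) Let $F=\Psi+8\log\eta+A|\nu|^2$ with $A=1/(3M^2)$. Put $Y=A\nabla|\nu|^2$ and $E=\sum_k|\nabla\nu_k|^2$, so that $|Y|^2\le4A^2M^2E$. At the maximum point of $F$ we have $8\nabla\log\eta=-\nabla\Psi-Y$, and
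\begin{align*}
0\ge\Delta F+\tfrac12\la\nabla\Psi,\nabla F\ra&\ge\tfrac34|\nabla\Psi|^2-\tfrac18|\nabla\Psi+Y|^2+\la\nabla\Psi,Y\ra+2AE-C-\mathcal R\\
&\ge2AE-\tfrac34|Y|^2-C-\mathcal R\ge AE-C-\mathcal R.
\end{align*}
As a function of $y=Dv$, the map $\nu$ has Jacobian at least $|\det(\nu,D_y\nu)|/|\nu|=Z^{-n-1}/|\nu|$. The arithmetic-geometric mean inequality therefore gives $E\ge n(e^\Psi/|\nu|^2)^{1/n}$. Hence $\Psi\le C$ at the maximum point, and (i) follows.

(ii) Test \eqref{psi} with $\eta^4$, and the equation for $\eta$ with $\eta^3$:
\begin{align*}
\tfrac14\int\eta^4|\nabla\Psi|^2&\le-4\int\eta^3\la\nabla\Psi,\nabla\eta\ra+C\int(1+\mathcal R),\\
3\int\eta^2|\nabla\eta|^2&=\tfrac12\int\eta^3\la\nabla\Psi,\nabla\eta\ra+n\int\eta^3(\eta-\eta_0).
\end{align*}
Adding eight times the second line to the first and using \eqref{mass}, we bound $\int\eta^4|\nabla\Psi|^2$ and $\int\eta^2|\nabla\eta|^2$. Now test the equation for $s=x_k$ with $s\eta^4$ and apply the Cauchy inequality.
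\end{proof}

The lower bound is the estimate of \cite{TW00,TW05} for the Legendre transform, written in the original variables.

\begin{lemma}\label{lower}
Let $\alpha>0$ and let $v$ be classical. Suppose that the set
\[
\{x:v(x_0)-v(x)-Dv(x)\cdot(x_0-x)\le h\}
\]
is compact and lies in $B_r(x_0)$, and that $V^{ij}w_{ij}\ge-\Lambda$ in it. Then $d(x_0)\ge c>0$, where $c$ depends only on $n$, $\alpha$, $h/r^2$ and an upper bound for $\Lambda r^2$.
\end{lemma}

\begin{proof}
We may assume that $x_0=0$, $v(0)=0$ and $r=1$. Use the metric $D^2v$, and put $\eta=h-x\cdot Dv+v$ and $L^*=L-\la\nabla\rho,\nabla\cdot\ra$. Then $L^*\eta=-n$, and $L^*(-\rho)\ge\alpha|\nabla\rho|^2-2\Lambda d^{-\alpha}$ by \eqref{rho}. Let
\[
F=-\rho+\tfrac4\alpha\log\eta+\tfrac\alpha4|x|^2,\qquad Y=\tfrac\alpha4\nabla|x|^2,
\]
so that $|Y|^2\le\frac{\alpha^2}4\tr(v^{ij})$. At the maximum point of $F$ in $\{\eta>0\}$,
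\begin{align*}
0\ge L^*F&\ge\alpha|\nabla\rho|^2-\tfrac\alpha4|\nabla\rho-Y|^2-\la\nabla\rho,Y\ra+\tfrac\alpha2\tr(v^{ij})-\tfrac{4n}{\alpha\eta}-2\Lambda d^{-\alpha}\\
&\ge\tfrac{n\alpha}4d^{-1/n}-\tfrac{4n}{\alpha\eta}-2\Lambda d^{-\alpha}.
\end{align*}
Since $\alpha<1/n$, we get $\eta^n/d\le C$ at that point. Hence $F(0)\le C$.
\end{proof}

\section{Approximations}

We use a penalty method, as in \cite{TW05,LZ}. Fix a large sublevel set $\mathcal O\Supset\Omega$ of $\varphi$.

\begin{lemma}\label{approx}
There are classical solutions $u_j$ of $V^{ik}w_{ik}=g_j$ in $\mathcal O$, converging locally uniformly to $u$, such that:
\begin{itemize}
\item[(a)] $g_j\le f$ in $\Omega$, with equality where $u_j>\psi$;
\item[(b)] if $x_j\notin\Omega$, $x_j\to x\in\mathcal O$ and $g_j(x_j)<0$, then $Du_j(x_j)\to D\varphi(x)$. The same holds along subsequences.
\end{itemize}
\end{lemma}

\begin{proof}
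Let $\Omega_\delta$ be the open $\delta$-neighborhood of $\Omega$, and let $b(t)=\min\{t_+,1\}$. For $k\ge1$ put
\[
g(x,t)=\begin{cases}f-kb(\psi-t),&x\in\Omega,\\kb(t-\varphi),&x\in\Omega_\delta\setminus\Omega,\\kb(t-\varphi)-kb(\varphi-t),&x\in\mathcal O\setminus\Omega_\delta.\end{cases}
\]
This function is bounded. By Theorem \ref{bvp} and Schauder's fixed point theorem, there is a solution $v$ of $V^{ij}w_{ij}=g(x,v)$ with $v=\varphi$ and $w=1$ on $\partial\mathcal O$.

Let $I(v)=\int_{\mathcal O}G(\det\partial^2v)-\int_\Omega fv$. Denote by $\mathcal K$ the Gauss curvature of $\partial\mathcal O$ and by $\nu$ its outer normal. Since $v$ is constant on $\partial\mathcal O$, we have $V^{\nu\nu}=\mathcal Kv_\nu^{n-1}$ there. Concavity, followed by two integrations by parts, gives
\[
\int_{\mathcal O}\big[G(\det\partial^2u)-G(d)\big]\le\int_{\mathcal O}g\,(u-v)+\int_{\partial\mathcal O}\mathcal Kv_\nu^{n-1}(\varphi_\nu-v_\nu).
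\]
Here we used that the singular part of $D^2u$ is nonnegative. As $u\ge\psi$ in $\Omega$ and $u=\varphi$ outside, it follows that
\begin{equation}\label{energy}
I(u)+kP(v)\le I(v)+\int_{\partial\mathcal O}\mathcal Kv_\nu^{n-1}(\varphi_\nu-v_\nu),
\end{equation}
where, with $\hat b(t)=tb(t)\ge0$,
\[
P(v)=\int_\Omega\hat b(\psi-v)+\int_{\mathcal O\setminus\Omega}\hat b(v-\varphi)+\int_{\mathcal O\setminus\Omega_\delta}\hat b(\varphi-v).
\]
Let $m=\int_{\mathcal O}d=\frac1n\int_{\partial\mathcal O}\mathcal Kv_\nu^n$. By Jensen's inequality and (M1), $I(v)\le C+Cm^{1/n}$. The boundary term in \eqref{energy} is at most $C-m$. Hence $m$, $\sup|v|$ and $kP(v)$ are bounded independently of $k$.

Let $k\to\infty$ along a subsequence. Then $v$ converges to a convex function $u_\delta$ with $u_\delta\ge\psi$ in $\Omega$, $u_\delta\le\varphi$ outside $\Omega$, and $u_\delta=\varphi$ outside $\Omega_\delta$. The boundary term is at most $\int\mathcal K\varphi_\nu^{n-1}(\varphi_\nu-v_\nu)$, and $\liminf v_\nu\ge\varphi_\nu$ by convexity. So Fatou's lemma and upper semicontinuity give $I(u_\delta)\ge I(u)$. As $\delta\to0$, every limit of $u_\delta$ belongs to $\mathcal S[\varphi,\psi]$ and is a maximizer. Thus $u_\delta\to u$.

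Outside $\Omega$, the function $g$ can be negative only in $\mathcal O\setminus\Omega_\delta$. At each point of this set $\varphi$ touches $u_\delta$ from above, so $N_{u_\delta}=\{D\varphi\}$ there. Hence $Dv\to D\varphi$ uniformly on compact subsets of $\mathcal O\setminus\Omega_\delta$. A diagonal sequence has all the required properties.
\end{proof}

By (a), \eqref{scale} and Lemma \ref{upper}(i), we have the following upper bound:
\begin{equation}\label{ub}
\text{if }x_0\in\{u<\ell\}\Subset\Omega\text{ with $\ell$ affine, then }\det D^2u_j\le C\text{ near }x_0\text{ for large }j.
\end{equation}
For the lower bound, put
\[
\mathcal P(x_0,h)=\{(x,y):y\in N_u(x),\ u(x_0)-u(x)-y\cdot(x_0-x)\le h\}.
\]

\begin{lemma}\label{lb}
Let $\alpha>0$ and $x_0\in\Omega$. Suppose that every $(x,y)\in\mathcal P(x_0,h)$ satisfies $|x-x_0|<r$ and $x\notin T$, and that $y\ne D\varphi(x)$ whenever $x\notin\Omega$. Then $\det D^2u_j\ge c$ near $x_0$ for large $j$, with $c$ as in Lemma \ref{lower} for $\Lambda=\|f\|_\infty$.
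\end{lemma}

\begin{proof}
The hypothesis forces $x\in\overline\Omega$ and $u(x)>\psi(x)$ for all $(x,y)\in\mathcal P(x_0,h)$. Let $x_j'\to x_0$, and let $E_j$ be the set in Lemma \ref{lower} for $u_j$ and $x_j'$. If points $x_j\in E_j$ stay in a compact subset of $\mathcal O$, every limit point of $(x_j,Du_j(x_j))$ lies in $\mathcal P(x_0,h)$. Since $E_j$ is star-shaped about $x_j'$, it is a compact subset of $B_r(x_j')$ for large $j$. By (a) and (b), $g_j\ge-\|f\|_\infty$ in $E_j$ for large $j$. Now apply Lemma \ref{lower}.
\end{proof}

\section{Strict convexity}

\subsection{Segments that reach the boundary}
The results of this subsection hold in all dimensions and for all convex obstacles.

\begin{lemma}\label{natural}
For every $z\notin\Omega$ we have $u>\ell_z$ in $\Omega$.
\end{lemma}

\begin{proof}
Suppose that $u=\ell_z$ at a point of $\Omega$. Since $\varphi$ is strictly convex, $z\in\partial\Omega$. Subtract $\ell_z$ and choose coordinates with $z=0$, $D^2\varphi(0)=I$ and $\Omega\subset\{x_n>0\}$. For $\xi\in\{x_n=0\}$ with $|\xi|\le1$, we have $u\ge\ell_\xi\ge\xi\cdot x-C|\xi|^2$ in $\overline\Omega$. Taking for $\xi$ a small multiple of $(x',0)$ gives
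\[
u\ge c|x'|^2\quad\text{in }\overline\Omega.
\]
Thus $\{u=0\}$ is a segment of the $x_n$-axis. Its second endpoint lies in $\Omega$, because $\varphi>0$ away from the origin. Replace $x_n$ by an affine function $t$ of $x_n$ which equals $0$ at that endpoint and $1$ at $z$. On $\{t=1\}$ we have $u=\varphi\le C|x'|^2$. By convexity, $u\le C|x'|^2/t$ for $0<t\le1$.

Let $v^h(x',t)=h^{-1}u(\sqrt h\,x',t)$, and define $v^h_j$ from $u_j$ in the same way. For small $h$, the set $\{v^h<\frac12-t\}$ lies in $\{|x'|\le C,\ |t|\le1\}$ and corresponds to a relatively compact subset of $\Omega$. The cap over it contains a ball of fixed radius. The constant \eqref{scale} stays bounded as $h\to0$. By Lemma \ref{upper}(i), for large $j$,
\begin{equation}\label{vertex}
\det D^2v^h_j\le C\quad\text{where }v^h_j+t\le\tfrac14\text{ and }|Dv_j^h|\le3,
\end{equation}
with $C$ independent of $h$.

Fix a small $\eps>0$, and consider the slopes $y$ with $|y'|\le\sqrt\eps$ and $-2\le y_n\le-1$. At a minimum point of $v^h-y\cdot(x',t)$ we have
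\[
v^h+|y_n|t\le\sqrt\eps\,|x'|.
\]
In the original variables these slopes tend to zero with $h$, so the minimum points approach $\{u=0\}$. Hence $t\ge-\eps$ when $h$ is small. From $v^h\ge c|x'|^2$ we then obtain $|x'|\le C\sqrt\eps$ and $|t|+v^h\le C\eps$. For large $j$ the same bounds, with a larger $C$, hold for $v^h_j$. Thus $Dv^h_j$ maps a subset of a set of measure $C\eps^{(n+1)/2}$ onto a set of measure $c\eps^{(n-1)/2}$. For small $\eps$ this contradicts \eqref{vertex}.
\end{proof}

The compact sets $\mathcal P(x_0,h)$ decrease to $\mathcal P(x_0,0)$ as $h\to0$. So Lemmas \ref{lb} and \ref{natural} give, for $\alpha>0$ and $x_0\in\Omega$:
\begin{equation}\label{lb2}
\text{if no contact set through $x_0$ meets $T$, then }\det D^2u_j\ge c\text{ near }x_0\text{ for large }j.
\end{equation}
The bounds \eqref{ub} and \eqref{lb2} pass to $\mu[u]$.

\begin{lemma}\label{cross}
Let $\alpha>0$. Every contact set $\mathcal C$ of $u$ that meets $\Omega$ has an exposed point in $\Omega$.
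\end{lemma}

\begin{proof}
We may assume that $u\ge0$ and $\mathcal C=\{u=0\}$. This is a compact convex subset of $\overline\Omega$. Exposed points are dense among extreme points. So if the lemma fails, all extreme points of $\mathcal C$ lie on $\partial\Omega$. Then $\psi<0$ on $\mathcal C$ by convexity, and $\mathcal C\cap T=\emptyset$.

Take $x_0\in\mathcal C\cap\Omega$, and write it as a convex combination, with positive weights, of points $z_i\in\mathcal C\cap\partial\Omega$. The function $\varphi|_{\partial\Omega}$ has a minimum at $z_i$ and $\partial\Omega\in C^{1,1}$. Hence $u(z)\le C|z-z_i|^2$ for $z\in\partial\Omega$. The vectors $x_0-z_i$ are transversal to $\partial\Omega$. For small $\xi$ we can therefore find $\tau_i=O(|\xi|)$ with $z_i+\xi+\tau_i(x_0-z_i)\in\partial\Omega$. The convex hull of these points contains $x_0+\xi$. It follows that $u(x_0+\xi)\le C|\xi|^2$.

In particular, $\mathcal C$ is the only contact set through $x_0$. By \eqref{lb2}, $\mu[u]\ge c\,dx$ in a ball $B_r(x_0)$. The convex set $\{u<h\}\cap B_r(x_0)$ contains a fixed segment and a ball of radius $c\sqrt h$. Its volume is thus at least $ch^{(n-1)/2}$, which contradicts (M2) as $h\to0$.
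\end{proof}

\subsection{Strict convexity I: uniformly convex obstacles}

\begin{lemma}\label{sc1}
Under the hypotheses of Theorem \ref{t1}, $u$ is strictly convex. At each $x_1\in T$ it has a supporting function $\ell$ with
\begin{equation}\label{quad}
c|x-x_1|^2\le u(x)-\ell(x)\le C|x-x_1|^2\quad\text{in }\R^n,
\end{equation}
where $c$ and $C$ do not depend on $x_1$.
\end{lemma}

\begin{proof}
The set $T$ is compact in $\Omega$. If $\ell$ supports $\psi$ at $x_1$, then $u-\ell\ge c_0|x-x_1|^2$ in $\Omega$. Hence $S_h=\{u<\ell+h\}\subset B_{C\sqrt h}(x_1)$ for small $h$. By \eqref{ub}, $\mu[u]\le C\,dx$ in a neighborhood of $T$, so $\mu[u](S_h)\le Ch^{n/2}$. Now (M1) gives $\dist(x_1,\partial S_h)\ge c\sqrt h$. This proves \eqref{quad} near $x_1$. It extends to $\R^n$ by convexity and the quadratic growth of $\varphi$.

By \eqref{quad}, no contact set with more than one point meets $T$. Suppose that such a contact set meets $\Omega$. By Lemma \ref{cross} it has an exposed point $x_0\in\Omega$. Tilting the supporting function, we find an affine $\ell$ with $x_0\in\{u<\ell\}\Subset\Omega$. Then \eqref{ub} and \eqref{lb2} give $c\,dx\le\mu[u]\le C\,dx$ near $x_0$, contrary to (M3).
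\end{proof}

\subsection{Strict convexity II: convex obstacles}
Let $\mathcal F$ be the family of closed convex sets $E\subset\R^{n+1}$ with the following property. The set $E$ is a local Hausdorff limit of epigraphs of convex functions $v_j$. For each $R$ and all large $j$, the boundary of the epigraph in $B_R$ is a classical graph on which \eqref{S} holds with $\Lambda=\Lambda_j(R)$, where $\Lambda_j(R)\to0$ as $j\to\infty$.

The family $\mathcal F$ is invariant under the invertible affine maps that preserve the upward vertical direction. By a diagonal argument it is closed under local Hausdorff limits.

Let $0\le k\le n$ and $m=n-k$. Write $x=(t,\xi)\in\R^k\times\R^m$ and $s=(s_0,\dots,s_k)=(x_{n+1},t)$. Following \cite{O1}, we call $E\in\mathcal F$ a \emph{$k$-model} if
\[
[0,\infty)^{k+1}\times\{0\}\subset E\subset[0,\infty)^{k+1}\times\R^m,
\]
and the fiber $E_s=\{\xi:(s,\xi)\in E\}$ at $s=\mathbf1=(1,\dots,1)$ is compact with nonempty interior. By convexity,
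\begin{equation}\label{fib}
E_s\subset E_{s'}\ \text{ if }s_i\le s'_i\text{ for all }i,\qquad E_{\lambda s}\subset\lambda E_s\ \text{ if }\lambda\ge1.
\end{equation}
The first inclusion in the definition and \eqref{fib} also show that, when models converge, their fibers at $\mathbf1$ converge to the fiber of the limit. The epigraph of $|x|^2$ is a $0$-model.

From now on, $k$ is the largest integer for which a $k$-model exists. The next lemma is from \cite[Section 2]{O1}. We include a proof because our group of transformations is smaller.

\begin{lemma}\label{center}
There is $\kappa=\kappa(n,\alpha)\in(0,1]$ such that $-\kappa E_s\subset E_s$ for every $k$-model $E$ and every $s$ with positive entries.
\end{lemma}

\begin{proof}
Suppose not; then $m\ge1$. Take a sequence of counterexamples with $\kappa\to0$. Rescale each $s_i$, and apply a linear map in $\xi$, so that $s=\mathbf1$ and $E_{\mathbf1}$ lies between concentric balls of radii $1$ and $m$. A limit is a $k$-model $E$ with $0\in\partial E_{\mathbf1}$. We may write $\xi=(\tau,\xi')$ with $\tau\ge0$ on $E_{\mathbf1}$. By \eqref{fib}, $\tau\ge0$ on $E$.

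For small $\eps$, apply a linear map $(\tau,\xi')\mapsto(\tau/\eps,A_\eps\xi'+\tau c_\eps)$ which places the slice $E_{\mathbf1}\cap\{\tau=\eps\}$ between the balls $B_1$ and $B_m$ of $\{\tau=1\}$. Let $E'\in\mathcal F$ be a limit as $\eps\to0$. The fiber $E'_{\mathbf1}$ contains the origin and $\{1\}\times B_1$. It is unbounded in $\tau$, and $|\xi'|\le m\tau$ on it for $\tau>1$. So it has a recession direction $(1,c')$, which we shear to $(1,0)$. Then $E'$ contains the orthant in the variables $(s,\tau)$. Its fiber at $(\mathbf1,1)$ has nonempty interior, and is bounded because it is contained in the fiber at $(\mathbf1,2)$. Thus $E'$ is a $(k+1)$-model, a contradiction.
\end{proof}

\begin{lemma}\label{nomodel}
If \eqref{H} holds, then $k=0$.
\end{lemma}

\begin{proof}
Suppose that $k\ge1$. Let $E$ be a $k$-model and $v_j$ an approximating sequence. We regard the $s_i$ as functions on the graph of $v_j$. Let $\Gamma_j(r)$ be the part of the graph where $e^{-r}\le s_i\le e^r$ for all $i$. Put $H=\xi\cdot D_\xi v_j$. We use the metric $D^2v_j/H$ and the vector fields $X_i=\nabla\log s_i$, and we set
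\[
\mathcal I(r)=\limsup_{j\to\infty}\int_{\Gamma_j(r)}\Big(1+\sum_{i=0}^k|X_i|^2\Big)d\sigma.
\]
Step 1 shows that $m\ge1$, and Step 2 that $H>0$ on $\Gamma_j(r)$ for large $j$.

\emph{Step 1: $\mathcal I(r)>0$ for large $r$.}
By \eqref{fib}, there is $c_1>0$ with $c_1|\xi|\le\frac12\max\{1,\sum s_i\}$ on $E$. Let $\Pi$ be the set of slopes $y$ with $y_t\in[-2,-1]^k$ and $|y_\xi|\le c_1$. For $y\in\Pi$, the function $s_0-y\cdot x$ vanishes at the origin and is at least $\frac12$ on $E\cap\{\sum s_i=1\}$. So, for large $j$, the set $A_j=(Dv_j)^{-1}(\Pi)$ lies in the bounded set $\{\sum s_i<1\}$, and $\int_{A_j}d=|\Pi|$. By Lemma \ref{upper}(i), $d\le C$ on $A_j$.

On $A_j$ we have $s_i\ge-o(1)$. The part of $A_j$ where $s_i\le\delta$ has measure at most $C\delta+o(1)$. This is clear for $i\ge1$, and for $i=0$ it follows from $\partial_{t_1}v_j\le-1$. Hence, for a small fixed $\delta$, the part $A_j'$ where all $s_i\ge\delta$ satisfies $\int_{A_j'}d\ge|\Pi|/2$. If $m=0$, then $E$ is an orthant and $A_j'$ is empty for large $j$; so $m\ge1$. Since $d$ and $H$ are bounded on $A_j'$, we get $\sigma(A_j')\ge c$.

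\emph{Step 2: $\mathcal I(r)\le Cr^{k+1}$ for $r\ge1$.}
The metric and the fields $X_i$ are unchanged by rescaling the $s_i$ and by linear maps in $\xi$. Cover $[-r,r]^{k+1}$ by $Cr^{k+1}$ unit cubes in the variables $\log s_i$. For each cube, move its center to $s=\mathbf1$. By Lemma \ref{center} and John's lemma, we can arrange that $B_\kappa\subset E_{\mathbf1}\subset B_{2m}$. By \eqref{fib}, the cap $\{\sum s_i<4(k+1)\}$ then satisfies the hypotheses of Lemma \ref{upper} for large $j$, with $M=M(n,\kappa)$.

For $s$ in the cube, $E$ contains a ball of fixed radius about $(s,0)$. The quotient $H/W$ is the distance from $(s,0)$ to the tangent plane at $(s,\xi)$. So $H$ is comparable to $W$ over the cube. By Lemma \ref{upper}(ii), each cube contributes at most $C$ to $\mathcal I(r)$. By \eqref{mass} we also have $\int_{\Gamma_j(r)}\mathcal R\,d\sigma\to0$ for each fixed $r$.

\emph{Step 3: a differential inequality.}
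Write $v=v_j$ and $b=\frac{n-2}2$. Summing over the indices $a$ of the $\xi$ variables, define
\[
R=\nabla\rho,\qquad P=\sum_av_av^{ai}\partial_i,\qquad Q=\sum_a\xi_a\partial_a.
\]
Then $\nabla\log H=P+Q$ and $\la P,Q\ra=1$. Using $\partial_iV^{ai}=0$, $m-\frac n2=\frac n2-k$ and \eqref{S2}, we obtain
\begin{align*}
\dv P&=\tfrac n2-k-\tfrac12\la R,P\ra-\tfrac n2|P|^2,\\
\dv Q&=\tfrac n2-k+\tfrac12\la R,Q\ra-\tfrac n2|Q|^2,\\
\dv R&\ge\beta|R|^2-b\la R,P+Q\ra-\mathcal R.
\end{align*}
Let $\omega=b/(n\beta)\in[0,1)$, and put
\[
\lambda_1=n(1+\sqrt{1-\omega}),\quad\lambda_2=n(1+\sqrt{1+\omega}),\quad\varsigma=\sqrt{1-\omega}+\sqrt{1+\omega}.
\]
Then $\beta\lambda_1^2/n+b=2\beta\lambda_1$ and $\beta\lambda_2^2/n-b=2\beta\lambda_2$. Hence the field $Y_0=R-\frac{2\beta}n(\lambda_1^2Q+\lambda_2^2P)$ satisfies
\begin{align}
\dv Y_0+\mathcal R&\ge\beta|R-\lambda_1Q+\lambda_2P|^2+\beta\Big[\tfrac{2k}n(\lambda_1^2+\lambda_2^2)-(\lambda_2-\lambda_1)^2\Big]\nonumber\\
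&\ge\beta n^2(2+\varsigma)\Big(\varsigma-2+\frac{4k}n\Big).\label{key}
\end{align}
The right side is positive when $\varsigma>2-\frac4n$. For $n\le6$ this holds because $\varsigma\ge\sqrt2$. For $n\ge7$, squaring twice shows that it is equivalent to $16(n-1)(1-2\alpha)^2>n^2$, that is, to $\alpha<\alpha_n$. Since $\alpha_n>\frac1{n+2}$ for $n=7,8,9$, the right side of \eqref{key} is positive under \eqref{H}.

We now add a coercive term. For $\mu$ slightly larger than $b$, the divergence of $R-2\beta nQ-2\mu P$ is at least
\[
\beta|R|^2-(b+\beta n)\la R,Q\ra+\beta n^2|Q|^2+(\mu-b)\la R,P\ra+n\mu|P|^2-C-\mathcal R.
\]
This quadratic form is positive definite, because $b<\beta n$. Next, $HLv/v=n\la Q,X_0\ra$, so \eqref{lap} gives
\[
-\dv X_i\ge\tfrac12|X_i|^2-C(|R|^2+|P|^2+|Q|^2),\qquad0\le i\le k.
\]
Put $\mathcal E=1+|R|^2+|P|^2+|Q|^2+\sum|X_i|^2$. For small $\eps$, the field $Y_1=R-2\beta nQ-2\mu P-\eps\sum X_i$ satisfies $\dv Y_1\ge c\mathcal E-C-\mathcal R$. By \eqref{key}, for small $\eps'$ the field $Y=Y_0+\eps'Y_1$ satisfies
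\[
\dv Y\ge c\mathcal E-2\mathcal R,\qquad|Y|^2\le C\mathcal E.
\]

\emph{Step 4.}
Let $\phi$ be a function of $(\log s_0,\dots,\log s_k)$ which equals $1$ on $[-r,r]^{k+1}$, vanishes outside $[-2r,2r]^{k+1}$, and has gradient at most $C/r$. Testing the last inequality with $\phi^2$ gives $\int\phi^2\mathcal E\le C\int|\nabla\phi|^2+C\int\phi^2\mathcal R$. Letting $j\to\infty$, we get $\mathcal I(r)\le Cr^{-2}\mathcal I(2r)$. Iterating $k+1$ times and using Step 2, we find that $\mathcal I(r)\to0$ as $r\to\infty$. Since $\mathcal I$ is nondecreasing, this contradicts Step 1.
\end{proof}

\begin{lemma}\label{balance}
Assume \eqref{H}, and put $\kappa_1=\kappa/2$. For each $\Omega'\Subset\Omega$ there is $r_0>0$ with the following property. If $\ell$ supports $u$ at $x_0\in\Omega'$, and $S=\{u<\ell+h\}$ has diameter less than $r_0$, then $x_0-\kappa_1(S-x_0)\subset S$.
\end{lemma}

\begin{proof}
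Otherwise there are counterexamples $x_i,\ell_i,h_i,S_i$ with $\diam S_i\to0$, and hence $h_i\to0$. Choose linear maps $M_i$ such that $M_i^{-1}(S_i-x_i)$ lies between concentric balls of radii $1$ and $n$. Then $\|M_i\|\to0$. A subsequence of the epigraphs of $h_i^{-1}(u-\ell_i)(x_i+M_ix)$ converges to a set $E$. Replace $u$ by $u_j$, with $j=j(i)$ large. Lemma \ref{approx}(a) and \eqref{scale} then show that $E\in\mathcal F$. So $E$ is a $0$-model, and its fiber $E_1$ is the limit of the normalized sections. By Lemmas \ref{center} and \ref{nomodel}, $-\kappa E_1\subset E_1$. This is a contradiction for large $i$.
\end{proof}

\begin{lemma}\label{sc2}
Assume \eqref{H}. A contact set $\mathcal C$ with more than one point has no exposed point in $\Omega$. If $\alpha>0$, then $u$ is strictly convex.
\end{lemma}

\begin{proof}
Suppose that $u\ge0$, $\mathcal C=\{u=0\}$, $0\in\mathcal C\cap\Omega$ and $\mathcal C\setminus\{0\}\subset\{x_1>0\}$. Fix $\delta>0$ so small that $\mathcal C\cap\{x_1\le\delta\}$ has diameter less than $r_0$, and fix $\bar x\in\mathcal C$ with $0<\bar x_1<\delta$. The set $S_\eps=\{u<\eps(\delta-x_1)\}$ contains $\bar x$, and is a section of $u$ at a minimum point $x_\eps$ of $u+\eps x_1$.

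As $\eps\to0$, the sets $S_\eps$ shrink to $\mathcal C\cap\{x_1\le\delta\}$. The first coordinate of $x_\eps$ is nonpositive, so $x_\eps\to0$. By Lemma \ref{balance}, $x_\eps-\kappa_1(\bar x-x_\eps)\in S_\eps$. Hence $-\kappa_1\bar x\in\mathcal C$, which is impossible. The last assertion now follows from Lemma \ref{cross}.
\end{proof}

\section{Regularity}

In both Theorems \ref{t1} and \ref{t2} we now know that $u$ is strictly convex. So \eqref{ub} and \eqref{lb2} hold near every point of $\Omega\setminus T$. Near such a point $g_j=f$ for large $j$, and (M3) gives a uniform modulus of convexity for $u_j$. By Theorem \ref{int}, $u$ is a classical solution of \eqref{EL} in $\Omega\setminus T$.

\subsection{$C^{1,\gamma}$ regularity}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\ell$ support $u$ at $x_0\in\Omega'\Subset\Omega$. For a unit vector $e$, put $\phi(t)=(u-\ell)(x_0+te)\ge0$. Let $t>0$ be small and $\tau=\kappa_1t/4$. Take a supporting function of $u$ at $x_0+\tau e$, and let $q$ be the corresponding slope of $\phi$. Put $\tilde\phi(s)=\phi(s)-\phi(\tau)-q(s-\tau)$.

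By strict convexity, sections of small height have small diameter, uniformly on compact sets. Since $\kappa_1(t-\tau)\ge2\tau$, Lemma \ref{balance} at $x_0+\tau e$ gives $\tilde\phi(-\tau)\le\tilde\phi(t)$. As $\phi(-\tau)\ge0$, this implies $q(t+\tau)\le\phi(t)$. Also $q\ge\phi(\tau)/\tau$. Therefore
\[
\frac{\phi(\tau)}\tau\le\frac1{1+\kappa_1/4}\,\frac{\phi(t)}t.
\]
Iteration gives $0\le u-\ell\le C|x-x_0|^{1+\gamma}$, with $\gamma=\log(1+\kappa_1/4)/\log(4/\kappa_1)$ and $C$ uniform for $x_0\in\Omega'$. Hence $u\in C^{1,\gamma}_{loc}(\Omega)$.
\end{proof}

\begin{remark}\label{r0}
Let $\alpha=0$ and $n\le14$. Let $\Sigma$ be the union of the simplices with vertices on $\partial\Omega$ on which $u$ is affine. The first part of Lemma \ref{sc2} applies, so $u$ is strictly convex at every point of $\Omega\setminus\Sigma$. Such a point lies in a section compactly contained in $\Omega$, and that section cannot meet $\Sigma$. Thus $\Omega\setminus\Sigma$ is open, and the proof above gives $u\in C^{1,\gamma}_{loc}(\Omega\setminus\Sigma)$. We do not know whether $\Sigma$ can meet $\Omega$ when $n\ge3$.
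\end{remark}

\subsection{$C^{1,1}$ regularity}

\begin{proof}[Proof of Theorem \ref{t1}]
We must bound $D^2u$ above and below near $T$. Let $x_0\notin T$, with $\delta=\dist(x_0,T)$ small. Put the origin at a nearest point of $T$ and subtract the tangent function there. By \eqref{quad}, $c|x|^2\le u\le C|x|^2$.

We first bound the determinant from below. Let $h=c\delta^2/2$ and $(x,y)\in\mathcal P(x_0,h)$. Then $x\notin T$, by \eqref{quad} at $x$. Let $\ell$ be the supporting function at $x$ with slope $y$. Since $\ell\le C|\cdot|^2$, we have $\ell(0)\le-|y|^2/(4C)$, while $\ell(x_0)\ge-h$. Hence $|y|\le C'\delta$. From $c|x|^2\le u(x)\le y\cdot x$ we get $|x|\le C''\delta$. So Lemma \ref{lb} applies with $r$ a fixed multiple of $\delta$. It gives $\det D^2u(x_0)\ge c'$, with $c'$ independent of $\delta$.

Almost everywhere on $T$ we have $\partial^2u\ge2cI$, by \eqref{quad}. Together with \eqref{ub}, this shows that $c\,dx\le\mu[u]\le C\,dx$ in a neighborhood of $T$, for new constants $c,C$.

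Now let $u_\delta(x)=\delta^{-2}u(\delta x)$. It satisfies $c|x|^2\le u_\delta\le C|x|^2$, and the same determinant bounds on a ball whose radius tends to infinity as $\delta\to0$. By (M3), it has a modulus of convexity in $B_2$ independent of $\delta$. In $B_1(x_0/\delta)$ it solves \eqref{EL} with right side $\delta^2f(\delta x)$. Theorem \ref{int} gives $cI\le D^2u(x_0)\le CI$.

Thus, at every point of a compact subset of $\Omega$, $u$ is locally touched from above and from below by convex paraboloids of fixed openings. The theorem follows.
\end{proof}

\section{A counterexample}

We prove Theorem \ref{t3}. The example is modelled on the singular solution of \cite[Section 7]{TW00}, which in suitable coordinates is $|x'|^9/x_{10}$. The task is to close up its flat ray while keeping a supersolution.

Let $n\ge10$. For a classical function, set $\mathcal M=L\rho-\theta v^{ij}\rho_i\rho_j$. By \eqref{rho}, $\mathcal M>0$ means $V^{ij}w_{ij}<0$. In terms of the Legendre transform $F(y)$,
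\[
\mathcal M=F^{ij}(\rho_{y_iy_j}+\alpha\rho_{y_i}\rho_{y_j}),\qquad\rho=-\log\det D^2F.
\]
The sign of $\mathcal M$ is preserved under linear changes of $y$, addition of affine functions, and multiplication of $F$ by positive constants. Put
\[
m=n-1,\quad\varkappa=\sqrt m\ge3,\quad\tau=\frac2{(\varkappa+1)^2},\quad k(t)=(1-t^2)^\tau.
\]
Note that $1<m\tau<2$. Define
\[
F_1(r,y_n)=\max_{|t|\le1}\{ty_n+r^{m\tau}k(t)\},\qquad F(y)=F_1\big(\sqrt{|y'|^2+y_n^6},\,y_n\big)+\tfrac12y_n^2.
\]
For $r>0$, the function $F_1$ is analytic, increasing in $r$, and has positive Hessian. Hence $F$ is convex and superlinear. It is analytic with $D^2F>0$ away from the origin, and $N_F(0)=\{0\}\times[-1,1]$.

\begin{lemma}\label{example}
Let $\alpha\ge\max\{\alpha_n,0\}$. Then $\mathcal M>0$ for $F$ in a punctured neighborhood of the origin, and $\det D^2F\to\infty$ as $y\to0$.
\end{lemma}

\begin{proof}
Since $\mathcal M$ increases with $\alpha$, we may take $\alpha=\max\{\alpha_n,0\}\le\frac1{12}$. Put $Y=|y_n|$, and
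\[
b=\frac\tau{1-\tau},\qquad a=mb,\qquad\lambda=\frac b{a-1}=\frac2{(\varkappa-1)^2}.
\]
Then $\frac97\le a<2$ and $a>1+b$. We examine three model functions, writing $r=|y'|$ in the first three steps.

\emph{Step 1: the function $F_1(|y'|,y_n)$.}
Use the coordinates $(y',t)$, where $t$ is the maximum point. For $\phi=r^{m\tau}k(t)$ we have
\[
d=\frac{|\phi_{tt}|}{\det D^2_{y'}\phi},\qquad|\phi_{tt}|L=\partial_i\big(|\phi_{tt}|\phi^{il}\partial_l\big)+\partial_t^2,
\]
with $i,l\le m$ and $(\phi^{il})=(D^2_{y'}\phi)^{-1}$. Put $\mu=4\theta\varkappa/(\varkappa+1)\ge3\theta$ and $\epsilon=1-2\tau$. Then
\[
\frac{|k''|}k=\frac{2\tau(1+\epsilon t^2)}{(1-t^2)^2},\qquad w=\text{const}\cdot r^{-\varkappa\mu}h(t),\qquad h=\frac{(1-t^2)^\mu}{(1+\epsilon t^2)^\theta}.
\]
Since $\theta\mathcal M=-Lw/w$, we get
\[
\theta|\phi_{tt}|\mathcal M=A\frac{|k''|}k-\frac{h''}h,\qquad A=\frac{\mu(\varkappa-\mu)}{\tau(m\tau-1)}.
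\]
The inequality $A\tau(1-\tau)\ge\mu(\mu-1)$ reduces to $2(\varkappa+1)\mu\le\varkappa^2+4\varkappa+1$, which is exactly $\alpha\ge\alpha_n$. Moreover,
\[
\frac{h''}h\le\frac{4\mu(\mu-1)t^2}{(1-t^2)^2}-\frac{2\mu}{1-t^2}+\frac{8\mu\theta\epsilon}{(1+\epsilon)(1-t^2)}+2.
\]
Using $\mu-1-2\theta\epsilon\ge-\frac1{12}$, we conclude that
\[
(1-t^2)\Big(A\frac{|k''|}k-\frac{h''}h\Big)\ge2\mu-2+\frac{4\mu(\mu-1-2\theta\epsilon)}{1+\epsilon}\ge2.
\]
Hence $\phi\,\mathcal M\ge c(1-t^2)$.

\emph{Step 2: the function $r^aY^{-b}+\frac z2Y^2$, $z\ge0$.}
Put $l=2\varkappa-2$, $\Theta=4\varkappa/(\varkappa-1)$ and $J=2-\lambda$. Here
\[
\rho=al\log r+(4-bl)\log Y-\log(1+\hat z)+\text{const},
\]
where $\hat z$ is a positive constant multiple of $zY^{2+b}r^{-a}$. Let $\sigma=\hat z/(1+\hat z)$, $\partial_1=r\partial_r$ and $\partial_2=Y\partial_Y+\lambda r\partial_r$. On functions of $(r,Y)$,
\[
r^aY^{-b}F^{ij}\partial_{ij}=\frac{\partial_1^2}{a(a-1)}+\frac{m(1-\lambda)}a\partial_1+\frac{1-\sigma}{b(1-\lambda)}\big[\partial_2^2-\partial_2+\lambda(1-\lambda)\partial_1\big].
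\]
Also $\partial_1\rho=a(l+\sigma)$, $\partial_2\rho=\Theta-J\sigma$, $\partial_1\sigma=-a\sigma(1-\sigma)$ and $\partial_2\sigma=J\sigma(1-\sigma)$. So $r^aY^{-b}\mathcal M$ is a polynomial $q(\sigma)$, and substitution gives
\begin{multline*}
\frac{q(\sigma)-(1-\sigma)q(0)}\sigma=m\big[2\alpha\Theta+\alpha\lambda\sigma+(1-\lambda)(l+1)\big]\\
-\frac{(1-\sigma)J}{b(1-\lambda)}\big[1-\lambda+2\alpha\Theta-(1+\alpha)J\sigma\big].
\end{multline*}
We have $l\ge4$, $\lambda\le\frac12$, $2\alpha\Theta\le1$ and $\frac J{b(1-\lambda)}\le\frac{7m}3$. Hence the first term on the right is at least $\frac{7m}3(1-\lambda+2\alpha\Theta)$. It follows that
\[
q(\sigma)\ge(1-\sigma)q(0)+\tfrac{7m}6\sigma^2.
\]

\emph{Step 3: the function $(r^2+\iota)^{a/2}$ on $\R^m$, $\iota\ge0$.}
Let $s=r^2/(r^2+\iota)$ and $e=2-a\in(0,\frac57]$. Then
\[
\partial_1\rho=mes+\frac{2es(1-s)}{1-es}.
\]
The derivative of this expression in $s$ is at least $(m-7)e>0$, so $\partial_1^2\rho\ge0$. Therefore
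\[
r^2F_{rr}F^{ij}\rho_{ij}=\partial_1^2\rho+\big[(m-1)(1-es)-1\big]\partial_1\rho\ge mes.
\]
Thus $\mathcal M>0$ wherever $r^2+\iota>0$.

\emph{Step 4: the function $F$.}
Now let $r=\sqrt{|y'|^2+Y^6}$, and put
\[
\varpi=r^aY^{-1-b},\qquad z=Y^{2+b}r^{-a},\qquad\iota=Y^6/r^2.
\]
It suffices to prove both assertions along a subsequence of any sequence $y\to0$.

Suppose first that $\varpi\ge c$, allowing $Y=0$. Then $Y\le Cr^{m\tau}$. Rescale $y'$ by $r$, and both $y_n$ and $F$ by $r^{m\tau}$. The rescaled functions converge smoothly to $F_1$ near the rescaled points, so Step 1 gives $\mathcal M>0$. Also $\det D^2F\ge cr^{-m(2-(m-1)\tau)}\to\infty$.

Suppose next that $\varpi\to0$. Substituting $1-|t|=\varpi t'$ in the definition of $F_1$ shows that
\[
F_1=Y+r^aY^{-b}\Phi(\varpi),
\]
where $\Phi$ is smooth near $0$ and $\Phi(0)>0$, and that $1-t^2$ is comparable to $\varpi$. Rescale $y'$ by $r$, $y_n$ by $Y$, and $F-Y$ by $r^aY^{-b}$. We obtain
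\[
\bar r^a\bar Y^{-b}\Phi(\varpi\bar r^a\bar Y^{-1-b})+\tfrac z2\bar Y^2,\qquad\bar r^2=|\bar y'|^2+\iota\bar Y^6,
\]
to be examined at a point with $\bar r=\bar Y=1$. Its Hessian determinant there is bounded below. Hence $\det D^2F\ge cr^{-al}Y^{-nb-2}\to\infty$.

Let $\mathcal N(\varpi,z,\iota)$ be the value of $\mathcal M$ for the rescaled function. It is smooth in the parameters when $\varpi$ and $\iota$ are small. Step 1 gives $\mathcal N(\varpi,0,0)\ge c\varpi$, and in particular $q(0)\ge0$. Step 2 then gives $\mathcal N(0,z,0)>0$ for $z>0$. There are three cases.

If $z\to\infty$, the inverse Hessian converges to that of the restriction to the $\bar y'$ variables, and Step 3 gives $\mathcal N>0$. In the other two cases $z$ is bounded. Since $(2+b)/a\le\frac53$, we then have $\iota\le CY=C\varpi z$. If $z$ has a positive limit, then $\mathcal N>0$ by continuity. Finally, let $z\to0$. If $\mathcal N(0,0,0)>0$, continuity applies again. If $\mathcal N(0,0,0)=0$, then
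\[
\mathcal N=\mathcal N(\varpi,0,0)+\mathcal N(0,z,0)+O(\varpi z+\iota)\ge c\varpi-C\varpi z>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $u$ be the Legendre transform of $F$. It is $C^1$ and nonnegative, and it vanishes exactly on the segment $\mathcal C=\{0\}\times[-1,1]$. Off $\mathcal C$ it is analytic with $D^2u>0$. By Lemma \ref{example}, $U^{ij}w_{ij}<0$ in $\{0<u\le\eps\}$ for some $\eps>0$, and $w\to\infty$ at $\mathcal C$.

The hypersurface $\{u=\eps\}$ is compact and analytic, and \eqref{EL} is elliptic. By the Cauchy-Kovalevskaya theorem, we can redefine $u$ in a thin layer outside this hypersurface so that $U^{ij}w_{ij}=0$ there and $u$ is $C^{3,1}$ across it. For small $\delta>0$ put
\[
\Omega=\{u<\eps+\delta\},\qquad\psi=u-\delta(u-\eps)_+^3.
\]
Then $\psi$ is convex, and $\psi<u$ on $\partial\Omega$. Let $\varphi$ be a smooth uniformly convex function equal to $u$ near $\partial\Omega$. For example, take a regularized maximum of $u$ and $\eps+\frac\delta2+\delta'|x|^2$ with $\delta'$ small. Then $u\in\mathcal S[\varphi,\psi]$. It remains to show that $u$ is the maximizer for $f=0$.

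Let $v\in\mathcal S[\varphi,\psi]$. Then $v\ge u$ on $\{u\le\eps\}$, and $v=u$ outside $\Omega$. For large $M$, let $w_M=\chi_M(w)$. Here $\chi_M$ is smooth, concave and nondecreasing, equals the identity on $[0,M]$, is eventually constant, and increases with $M$. The function $w_M$ is $C^{1,1}$ and is constant near $\mathcal C$. Also $U^{ij}(w_M)_{ij}\le0$, with equality where $u>\eps$.

Let $u^h,v^h$ be mollifications, and let $U_h^{ij}$ be the cofactor matrix of $D^2u^h$. Integrating over a small neighborhood of $\overline\Omega$, we have
\[
\int w_MU_h^{ij}(v^h-u^h)_{ij}=\int(v^h-u^h)U_h^{ij}(w_M)_{ij}\longrightarrow\int(v-u)U^{ij}(w_M)_{ij}\le0.
\]
Since $N_u(\mathcal C)=\{0\}$, we have $\mu[u]=\det D^2u\,dx$. Fatou's lemma and the weak continuity of the Monge-Amp\`ere measure give $\int_\Omega w_MU^{ij}\partial_{ij}v\le n\int_\Omega w_M\det D^2u$. Letting $M\to\infty$, we obtain
\[
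\int_\Omega wU^{ij}(\partial_{ij}v-u_{ij})\le0.
\]
By concavity, $J_\alpha(v)\le J_\alpha(u)$. So $u$ is the maximizer, and it vanishes on the segment $\mathcal C\Subset\Omega$.
\end{proof}

\end{document}
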